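\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Fault-Tolerant Floquet Majorana XYZ Codes from Triangle Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct fault-tolerant Floquet codes that measure only the triangle generators of the Majorana XYZ subsystem code.
We first show that the known two- and three-step protocols for this code have no error threshold.
Omitting one quarter of the triangles and measuring the rest in three steps restores a threshold.
For every $d$ divisible by four, this schedule stores six logical qubits in $3d^2$ qubits, with weight-three checks and spacetime fault distance exactly $d$.
Two of these qubits are static and four are partially dynamical.
Applied directly to Majorana modes, the same schedule uses only four-Majorana checks and protects two logical qubits, with a threshold against noise that includes quasiparticle poisoning.
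On an open $L\times L$ patch, a second schedule of constant period stores $\Theta(L^2/d^2)$ logical qubits and tolerates qubit and Majorana faults simultaneously.
\end{abstract}

\maketitle

\textit{Introduction}.---
A scalable quantum memory needs a threshold: below a fixed noise rate, enlarging the code must suppress logical errors~\cite{Dennis}.
Subsystem and Floquet codes can achieve this with measurements of very low weight~\cite{Bravyi13,HH}.
For such codes, the distance of the instantaneous stabilizer group (ISG) does not settle the question, because faults at different times can combine~\cite{BH}.
Majorana hardware adds a further requirement.
Unless fermion parity is protected locally, as in tetron architectures~\cite{Paetznick}, the code must also correct single-Majorana errors~\cite{BTL,Vijay,Kundu}.

The Majorana XYZ subsystem code of Busse and Toikka~\cite{Busse} has generators that are local both in qubits and in Majorana modes~\cite{LiFranz}.
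Sun and Yao~\cite{SunYao} turned it into two- and three-step Floquet codes with at most two logical qubits and instantaneous distance $L$ on $L^2$ qubits.
Their checks act on four qubits, or on up to eight Majoranas.
They left open the spacetime fault distance, the existence of a threshold, and a local Majorana realization for odd $L$.

In this letter, we show that those two protocols have no threshold, and we construct protocols that have one.
Our main code keeps period three and the same number of physical qubits per logical qubit at a given distance.
It lowers the check weight to three and raises the number of logical qubits to six, and its distance counts data and measurement faults at all times.
We then prove fault tolerance directly for Majorana modes, both on a torus and on open patches of either parity.

Several ingredients come from earlier work.
Busse and Toikka suggested measuring the triangles on three sublattices in turn~\cite{Busse}.
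Skipping checks to shorten detectors or create logical qubits was developed for Bacon--Shor and compass codes~\cite{GidneyBacon,AlamRieffel,Board,Zen}.
Our starting observation is that a particular pattern of omissions reduces the triangle algebra to two copies of the check algebra of the honeycomb code~\cite{HH}.
The two copies act on the same qubits, and the relations between them yield two logical qubits beyond the four of two separate honeycomb codes.

\textit{Triangle Algebra and Absence of a Threshold}.---
We label the sites of the triangular lattice by $(m,n)$, with neighbors at $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,1)$.
The gauge group $\mathcal G$ is generated by
\begin{equation}
\begin{split}
A_{m,n}&=Y_{m,n}X_{m+1,n}Z_{m+1,n+1},\\
B_{m,n}&=Z_{m,n}X_{m,n+1}Y_{m+1,n+1}.
\end{split}
\label{eq:qubit}
\end{equation}
The Majorana realization has two modes $\alpha,\beta$ per site, and
\begin{equation}
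\begin{split}
A_{m,n}&=\alpha_{m,n}\alpha_{m+1,n}\alpha_{m+1,n+1}\beta_{m+1,n+1},\\
B_{m,n}&=\alpha_{m,n}\beta_{m,n}\beta_{m,n+1}\beta_{m+1,n+1}.
\end{split}
\label{eq:maj}
\end{equation}
Operator identities are understood up to phases.
On an open patch, a Jordan--Wigner transformation along the rows identifies Eqs.~\eqref{eq:qubit} and \eqref{eq:maj}.
On a torus they define different systems, which we treat separately.

We call the $A$ and $B$ triangles the two \emph{layers}.
Different layers commute, and two triangles of one layer anticommute exactly when their labels are neighbors~\cite{Busse,Grover}.
For qubits, every triangle commutes with the diagonal $X$ loops $\Xi_x$, the vertical $Y$ loops $\Xi_y$, and the horizontal $Z$ loops $\Xi_z$.
These are logical Paulis of the static code.

The two- and three-step protocols of Ref.~\cite{SunYao} measure groups $\mathcal P_a\subset\mathcal G$, with $a=x,y,z$.
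Each is generated by all translates of the product of $\sigma^a$ over the four corners of a unit parallelogram.

\textit{Proposition 1 (No threshold).}
Consider a protocol on the $L\times L$ qubit torus whose measurements lie in $\mathcal G$, and suppose that one round measures $\mathcal P_a$.
Let each qubit then independently suffer $\sigma^a$ with fixed probability $0<p\le1/2$.
Even with no other noise, every decoder fails with probability at least $1/2-o(1)$ as $L\to\infty$.

After such a round, an error matters only through its parities along $2L$ lines, and these become uniformly random.
All proofs are given in the Supplemental Material (SM).
Proposition~1 also covers the Majorana protocols of Ref.~\cite{SunYao}, since they measure $\mathcal P_z$ and $Z\propto\alpha\beta$ is a local error.
The same proof applies to the static subsystem code, so the threshold estimated for $L\le13$ in Ref.~\cite{Busse} does not persist at large $L$.

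\textit{Depleted Three-Step Floquet Code}.---
We omit $A_{m,n}$ when $m,n$ are both even, and $B_{m,n}$ when $m,n$ are both odd.
The remaining triangles are the \emph{checks}.
Round $t$ measures the checks of both layers with color
\begin{equation}
m+n\equiv t\pmod 3 .
\label{eq:schedule}
\end{equation}
We use a torus $\mathbb Z^2/\Lambda$ with $N$ sites, and call it \emph{admissible} if every $(m,n)\in\Lambda$ has $4\mid m$, $4\mid n$, and $3\mid m+n$.
Let $\lambda$ be the smallest lattice distance
\begin{equation}
\|(m,n)\|=\max(|m|,|n|,|m-n|)
\end{equation}
of a nonzero vector in $\Lambda$.
Then $4\mid\lambda$ and $\lambda\ge8$.
One example is the $L\times L$ torus with $12\mid L$, for which $\lambda=L$.
Another is
\begin{equation}
\Lambda_d=\langle(2d,d),(d,2d)\rangle,\qquad 4\mid d,
\end{equation}
for which $N=3d^2$ and $\lambda=2d$.

For an omitted triangle $h$, let $W_h$ be the product of the six neighboring checks in its layer.
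It commutes with every check, and the steady ISG is
\begin{equation}
\mathcal S_t=\langle\text{checks of round }t,\ \text{all }W_h\rangle .
\label{eq:ISG}
\end{equation}
Each $W_h$ is read once per period, from two consecutive rounds.
A \emph{detector} compares two successive readings and contains twelve outcomes.

A \emph{fault} is a single-qubit Pauli error between rounds or one wrong outcome.
The \emph{fault distance} $d_{\rm f}$ is the least number of faults, at any times, that cause a logical error without flipping a detector.
As in Ref.~\cite{SunYao}, a logical qubit is static if both its Paulis have time-independent representatives.
It is partially dynamical if one Pauli has such a representative and no conjugate does.

\textit{Theorem 1 (Qubit realization).}
On every admissible torus, the schedule in Eq.~\eqref{eq:schedule} encodes two static and four partially dynamical logical qubits, and $d_{\rm f}\ge\lambda/2$.
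On $\mathbb Z^2/\Lambda_d$ its parameters are
\begin{equation}
[[N,k,d_{\rm f}]]=[[3d^2,6,d]] .
\end{equation}

Equation~\eqref{eq:ISG} lists $N$ generators, so $k$ is the number of relations among them.
Two relations say that the product of all $W_h$ in a layer is trivial.
Four more equate a product of $A$ checks with a product of $B$ checks.
The distance bound uses the relative position of the two omitted sublattices: with our choice, every local operator that commutes with all checks is a product of the $W_h$.
An undetected cluster of faults is then harmless unless it winds around the torus, which takes at least $\lambda/2$ faults.

The code has $kd_{\rm f}^2/N=2$ and uses no ancillas.
For comparison, the subsystem toric code with weight-three checks has parameters $[[3d^2,2,d]]$~\cite{Bravyi13}, and rotating its lattice saves a factor of about two in qubits~\cite{Higgott}.

\textit{Majorana Realization and Threshold}.---
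We now apply the same schedule to Eq.~\eqref{eq:maj}.
A data fault is a single Majorana operator, so a poisoning event counts as one fault and a hopping error as two.

\textit{Theorem 2 (Majorana realization).}
On every admissible torus, the schedule in Eq.~\eqref{eq:schedule} stores two partially dynamical logical qubits in a subsystem of the $2N$ Majorana modes.
Their logical operators are even, and $d_{\rm f}\ge\lambda/2$.

The count differs from Theorem~1 because additional local operators commute with all checks.
They are generated by the translates of a twelve-Majorana operator $U$.
We choose the logical operators to commute with these translates, which never have to be measured.

Noise is \emph{local stochastic} with rate $p$ if any $w$ specified locations are all faulty with probability at most $p^w$.

\textit{Theorem 3 (Threshold).}
There is a constant $p_0>0$ such that, for either realization and any fixed $p<p_0$, minimum-weight decoding of $\tau$ rounds fails with probability
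\begin{equation}
P_{\rm fail}\le O(N\tau)\,(p/p_0)^{\lambda/4}.
\end{equation}

A threshold also exists if a failed measurement can corrupt the qubits or modes on which it acts.

\begin{table}[t]
\caption{Protocols for the Majorana XYZ algebra.
``Weight'' is the largest number of qubits or Majoranas in a check.
The rows from Ref.~\cite{SunYao} are for even $L$ and period $T$, with $d$ the instantaneous qubit distance; its $T=1$ code consists of two Wen-plaquette codes.
In the other rows $d$ is the fault distance.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Protocol & Weight & $k$ & $N$ & Threshold\\
\hline
\multicolumn{5}{c}{Qubits}\\
Ref.~\cite{SunYao}, $T=2,3$ & 4 & 2 & $d^2$ & no\\
Ref.~\cite{SunYao}, $T=1$ & 4 & 4 & $4d^2$ & yes\\
Theorem 1 & 3 & 6 & $3d^2$ & yes\\
Theorem 4 & 3 & any & $O(kd^2)$ & yes\\
\hline
\multicolumn{5}{c}{Majorana modes}\\
Ref.~\cite{SunYao}, $T=2,3$ & 8 & 2 & $d^2$ & no\\
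Theorem 2 & 4 & 2 & $\le3d^2$ & yes\\
Theorem 4 & 4 & any & $O(kd^2)$ & yes
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Open-Boundary Realization}.---
On an open patch the two realizations share a Hilbert space, but their noise models differ: one Majorana operator is a long Pauli string.
A second schedule protects against both.

\textit{Theorem 4 (Open patch).}
There are constants $c,p_1>0$ and $T$ with the following property.
For every $L$ and $d\le cL$, a period-$T$ schedule of triangle measurements on the open $L\times L$ patch stores $\lfloor cL/d\rfloor^2$ logical qubits with fault distance at least $d$.
The faults may be any mixture of single-qubit Paulis, single Majorana operators, and wrong outcomes.
For local stochastic noise with fixed $p<p_1$, the failure probability over $\tau$ rounds is $O(L^2\tau)(p/p_1)^{cd}$.

We define virtual qubits whose Pauli operators are products of two nearby triangles, and run surface codes on them.
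A fault of either kind anticommutes with only a few nearby triangles, so it acts locally on the virtual qubits.
No special boundary checks are needed, and $L$ may be odd.
The scaling $kd^2=\Theta(N)$ is the best possible for local stabilizer codes in two dimensions~\cite{BPT}.
Table~\ref{tab} compares the protocols.

\textit{Summary and Outlook}.---
The triangle generators of the Majorana XYZ code suffice for a fault-tolerant memory in both of its realizations.
A depleted three-step cycle gives a $[[3d^2,6,d]]$ qubit code and a Majorana code that corrects poisoning, and a longer cycle gives planar codes with many logical qubits.

Our thresholds are existence results.
We have not estimated their values, given an efficient decoder for the three-step codes, or shown an advantage over Floquet codes built from other checks, such as those of Ref.~\cite{Paetznick}.
The constants in Theorem~4 are not optimized.
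It would be useful to find boundaries for the depleted cycle itself, and to determine its exact Majorana fault distance.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S.\arabic{equation}}

\begin{center}
\textbf{Supplemental Material for ``Fault-Tolerant Floquet Majorana XYZ Codes from Triangle Measurements''}
\end{center}

Section~\ref{sec:no} proves Proposition~1.
Sections~\ref{sec:alg}--\ref{sec:dist} prove Theorems~1 and 2, and Secs.~\ref{sec:thr} and \ref{sec:open} prove Theorems~3 and 4.
An ``operator'' is a Pauli string or a Majorana monomial.
We write $\langle F,G\rangle=1$, and say that $F$ \emph{flips} $G$, if the two anticommute; otherwise $\langle F,G\rangle=0$.
Sets are identified with their indicator functions and added modulo two.

\section{Absence of a threshold for parallelogram protocols}
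\label{sec:no}

\begin{proof}[Proof of Proposition 1]
Use the two sides of the parallelogram as coordinate axes, and identify a $\sigma^a$ string with a vector $E\in\mathbb F_2^{L\times L}$.
Just after the measurement, every element of $\mathcal P_a$ acts as a sign.
Hence only the class of $E$ modulo $\mathcal P_a$ matters.

The characters of this quotient are $(-1)^{f\cdot E}$, where $f$ has even sum on every parallelogram, that is, $f(m,n)=c(m)+r(n)$.
The expectation of such a character is $\kappa^{|f|}$, with $\kappa=1-2p<1$.
By Fourier inversion, the class of $E$ is within total variation distance $\varepsilon_L=\sum_{f\ne0}\kappa^{|f|}$ of uniform.

Put $i=|r|$ and $j=|c|$.
Complementing both $r$ and $c$ if necessary, we may assume $i\le L/2$.
The weight $|f|=i(L-j)+j(L-i)$ is at least $(i+j)L/2$ if $j\le L/2$, and at least $L^2/4$ otherwise.
Therefore
\begin{equation}
\varepsilon_L\le(1+\kappa^{L/2})^{2L}-1+4^L\kappa^{L^2/4}\longrightarrow0 .
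\end{equation}
Under the uniform distribution, $E$ and $E\Xi_a$ are equally likely.
They give the same outcome statistics, since $\Xi_a$ commutes with $\mathcal G$, and they differ by a nontrivial logical Pauli.
Every decoder thus fails with probability at least $1/2-\varepsilon_L$.
\end{proof}

For the static subsystem code, errors again matter only modulo $\mathcal P_a\subset\mathcal G$, and the same bound holds.

\section{Algebra of the depleted checks}
\label{sec:alg}

\subsection{Coarse triangulation and steady ISG}

In each layer, the omitted labels are the vertices of a triangular lattice of spacing two.
Every check label is the midpoint of exactly one edge of this lattice, and we identify the check with that edge.
The words vertex, edge, and face will refer to these two coarse triangulations.
Their duals are honeycomb lattices, and the facts in this subsection are those underlying the honeycomb code~\cite{HH}.
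They hold in both realizations.

Two checks anticommute exactly when they are distinct edges of one face.
A check therefore flips the boundary of the rhombus formed by its two faces.
The operator $W_h$ is the product of the six edges in the star of the vertex $h$.
A rhombus boundary contains zero or two of these edges, so $W_h$ commutes with every check.
We will use two further facts.

\emph{Rhombus property.}
Each face has one edge of each color, so the rhombi of color $t$ tile the layer.
Suppose that the checks flipped by $F$ in a layer form the boundary of a set of faces and include no edge of color $t$.
That set is then a union of color-$t$ rhombi.
Multiplying $F$ by the corresponding checks removes all its flips in the layer.

\emph{Star property.}
Color the vertices by $m+n \bmod 3$ as well.
Around a vertex of color $t+2$, the edges alternate between colors $t$ and $t+1$, and these stars partition the edges of those two colors.
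A color-$t$ check flips two of the three color-$(t+1)$ checks in its star and no other color-$(t+1)$ check.
All three pairs occur.

In such a star, the product of the three color-$t$ checks commutes with round $t+1$.
The six outcomes of rounds $t$ and $t+1$ therefore read $W_h$, and four consecutive rounds read every $W_h$.
If the ISG is the group $\mathcal S_t$ of Eq.~\eqref{eq:ISG}, two new outcomes in each star are random and the third is fixed.
The surviving product of color-$t$ checks equals $W_h$ times the three new checks, so the next ISG is $\mathcal S_{t+1}$.

Let $O_t$ commute with $\mathcal S_t$.
It flips an even number of color-$(t+1)$ checks in each of these stars.
By the star property, there is a product $G_t$ of round-$t$ checks such that
\begin{equation}
O_{t+1}=O_tG_t
\label{eq:transport}
\end{equation}
commutes with both $\mathcal S_t$ and $\mathcal S_{t+1}$.
This rule preserves commutation relations.
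It transports the logical operators through the cycle, with signs given by the outcomes in $G_t$.

\subsection{Local operators commuting with all checks}

We work on the infinite plane and use the polynomial formalism of Ref.~\cite{Haah}.
A finitely supported binary function $f$ is written as $\sum f(m,n)x^{-m}y^{-n}$.
Define
\begin{equation}
R=\mathbb F_2[x^{\pm2},y^{\pm2}],\qquad \theta=(1+y)(1+xy),\qquad \Delta=(1+x)\theta .
\end{equation}
In the Majorana realization, let $U=\alpha^{u_0}\beta^{v_0}$, where
\begin{equation}
\begin{split}
u_0&=\theta(1+x+y)=1+x+y^2+x^2y+x^2y^2+xy^3,\\
v_0&=\theta(1+x+x/y)=1+y+x^2+xy^2+x^2y^2+x/y .
\end{split}
\label{eq:U}
\end{equation}
By ``translates of $U$'' we mean translates by $(2\mathbb Z)^2$.
We write $W^A$ and $W^B$ for the operators $W_h$ of the two layers.

\begin{lemma}[Local centralizer]
\label{lem:cent}
For qubits, the finitely supported operators commuting with every check are generated by the $W_h$.
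For Majorana modes, they are generated by the $W^A$ and the translates of $U$, and these generators commute with one another.
\end{lemma}

\begin{proof}
Let $s_A,s_B$ record the triangles flipped by $F$, including omitted ones.
Then $F$ commutes with every check exactly when $s_A\in R$ and $s_B\in xyR$.
Equations~\eqref{eq:qubit} and \eqref{eq:maj} give
\begin{align}
F=X^uZ^v:&\quad s_A=(1+xy)u+(1+x)v, & s_B&=(1+xy)u+y(1+x)v,\label{eq:sq}\\
F=\alpha^u\beta^v:&\quad s_A=(1+x+xy)u+xyv, & s_B&=u+(1+y+xy)v.\label{eq:sm}
\end{align}
Both linear maps have determinant $\Delta\ne0$, so $(s_A,s_B)$ determines $F$.
The six neighbors of the origin have polynomial $\Delta/(xy)$.
Thus $W_h$ flips the pattern $\Delta^2/(xy)^2$, translated to $h$, in its own layer.
It follows that $F$ is a product of the $W_h$ whenever $s_A\in\Delta^2R$ and $s_B\in\Delta^2xyR$.

An element of $R$ that vanishes under $x=1$, $y=1$, or $y=1/x$ is divisible in $R$ by $1+x^2$, $1+y^2$, or $1+x^2y^2$, respectively.
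These are distinct primes of $R$ with product $\Delta^2$.

For qubits, the three substitutions in Eq.~\eqref{eq:sq} give $s_A=s_B$, $s_A=s_B$, and $ys_A=s_B$.
In each case one side has only even powers of the remaining variable and the other only odd powers.
Both sides therefore vanish, and $F$ is a product of the $W_h$.

For Majorana modes, Eq.~\eqref{eq:sm} gives
\begin{equation}
s_A+(1+x+xy)s_B=\Delta v .
\label{eq:elim}
\end{equation}
At $y=1$ this reads $s_A=s_B$, and at $y=1/x$ it reads $s_A=xs_B$.
The same parity argument yields $s_B\in\theta^2xyR$.
Substituting Eq.~\eqref{eq:U} into Eq.~\eqref{eq:sm} shows that $U$ has $(s_A,s_B)=(\theta^2,\theta^2x/y)$.
Thus $U$ commutes with every check, and multiplying $F$ by its translates sets $s_B=0$.
Equation~\eqref{eq:elim} now shows that $s_A$ vanishes under all three substitutions, so what remains is a product of the $W^A$.

Finally, $(1+x^2)\theta^2=\Delta^2$.
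Two translates of $U$ separated by $(2,0)$ therefore multiply to a product of checks.
Any fixed translate has the same commutator with both, and hence with all translates in that row.
It commutes with the distant ones, since they are even and disjoint from it, so it commutes with all of them.
\end{proof}

\section{Logical qubits}
\label{sec:k}

For a set $a$ of edges, let $A^a$ be the product of the corresponding $A$ checks, and define $B^b$ likewise.
For a binary function $\phi$ on the vertices, let $\dd\phi$ be the set of edges whose endpoints have different values.
Then $\prod_h(W^A_h)^{\phi(h)}=A^{\dd\phi}$.

Fix a round $t$.
Call an edge set \emph{generated} if it equals $\epsilon+\dd\phi$, with $\epsilon$ a set of color-$t$ edges.
Since $\dd\phi$ has even sum on each face, the face sums of a generated set determine $\epsilon$.
The function $\phi$ is then determined up to a constant.
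The set $\mathbf 1$ of all edges is generated: take all color-$t$ edges, and let $\phi$ indicate the color-$t$ vertices.

A \emph{loop} is an edge set with even sum on every face, that is, a cycle of the dual honeycomb lattice.
Its product commutes with every check.
A loop is generated only if it equals some $\dd\phi$, so each layer has two independent loops modulo generated sets.

\subsection{Qubit realization}

\begin{lemma}[Relations between the layers]
\label{lem:rel}
On an admissible qubit torus, the pairs $(a,b)$ with $A^aB^b=I$ form a four-dimensional space.
In each pair, both $a$ and $b$ are generated.
\end{lemma}

\begin{proof}
Extend $a,b$ by zero to the omitted labels and regard them as periodic functions on the plane.
The product is trivial at $(m,n)$ exactly when the numbers of $Y$, $X$, and $Z$ factors there have equal parity:
\begin{equation}
a(m,n)+b(m-1,n-1)=a(m-1,n)+b(m,n-1)=a(m-1,n-1)+b(m,n).
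\label{eq:site}
\end{equation}
At the sites $(2i,2j)$, $(2i+1,2j)$, and $(2i+1,2j+1)$, one of the three sums involves only omitted labels, so all three vanish.
This gives, respectively,
\begin{align*}
a(2i-1,2j)&=b(2i,2j-1), & a(2i-1,2j-1)&=b(2i,2j),\\
a(2i+1,2j)&=b(2i,2j-1), & a(2i,2j-1)&=b(2i+1,2j),\\
a(2i+1,2j+1)&=b(2i,2j), & a(2i,2j+1)&=b(2i+1,2j).
\end{align*}
The general solution is
\begin{equation}
a(2i+1,2j)=b(2i,2j-1)=H_j,\quad
a(2i,2j+1)=b(2i+1,2j)=V_i,\quad
a(2i+1,2j+1)=b(2i,2j)=D_{i-j}.
\end{equation}
At the remaining sites $(2i,2j+1)$, Eq.~\eqref{eq:site} becomes
$V_i+V_{i-1}=D_{i-j}+D_{i-j-1}=H_j+H_{j+1}$.
Since this holds for all $i,j$, the three differences equal one constant $\zeta$.
Thus $H_j=H_0+\zeta j$, $V_i=V_0+\zeta i$, and $D_l=D_0+\zeta l$.
All choices of the four bits $H_0,V_0,D_0,\zeta$ are periodic, because $\Lambda\subset4\mathbb Z^2$.

Put $\eta=H_0+V_0+D_0+\zeta$.
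Evaluating on the three edge directions gives
\begin{equation}
a=\eta\mathbf 1+\dd\phi,\qquad \phi(2i,2j)=\zeta ij+(H_0+\eta)i+(V_0+\eta)j ,
\end{equation}
and $\phi$ is periodic.
The same formulas describe $b$, with vertices $(2i+1,2j+1)$ and $H_0$ replaced by $H_0+\zeta$.
\end{proof}

The group $\mathcal S_t$ has $N$ listed generators: $N/2$ checks and $N/2$ operators $W_h$.
The map from products of these generators to pairs $(a,b)$ has a two-dimensional kernel, given by a constant $\phi$ in either layer.
By Lemma~\ref{lem:rel}, its image contains all four relations between the layers.
Hence $\operatorname{rank}\mathcal S_t=N-6$, and $k=6$.

Lemma~\ref{lem:rel} also shows that $A^aB^b\in\mathcal S_t$ only if $a$ and $b$ are generated.
The loops therefore give four independent, commuting, time-independent logical Paulis.
They are products of checks, so no conjugate of theirs can commute with all checks.
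These four qubits are partially dynamical.

Complete the loops to a symplectic basis, and let $O$ be a Pauli of one of the other two qubits.
Since $O$ commutes with all $W_h$, its flips in each layer have even degree at every vertex.
Since it commutes with the loops, these cycles are boundaries.
By the rhombus property, $O$ has a representative commuting with every check.
These two qubits are static.

\subsection{Majorana realization}

Let $\mathcal K_t$ be generated by the round-$t$ checks, the $W^A$, and the translates of $U$.
By Lemma~\ref{lem:cent}, these $N$ even operators commute and $\mathcal K_t\supset\mathcal S_t$.
Each polynomial in Eq.~\eqref{eq:U} has an odd number of terms in each of the four parity classes.
The product of all translates of $U$ is therefore the total fermion parity.

We take the logical operators to be those of the Majorana stabilizer code $\mathcal K_t$~\cite{BTL}.
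They are even, and Eq.~\eqref{eq:transport} preserves their commutation with the translates of $U$.
A fixed choice of representatives defines a subsystem of the code space of $\mathcal S_t$, whatever the values of those translates.

It remains to count the relations among the generators.
One is $\prod W^A=I$.
Another follows from
\begin{equation}
A^{\mathbf 1}=\prod_{m\ {\rm even},\ n\ {\rm odd}}B_{m,n}.
\label{eq:majrel}
\end{equation}
Indeed, both sides contain $\alpha$ exactly on the (even, odd) sites and $\beta$ on all but the (odd, odd) sites.
The edge set on the right is $\mathbf 1+\dd\psi$ with $\psi(2i+1,2j+1)=j$.
It is generated, and its $\epsilon$ consists of all color-$t$ edges.

In any relation, the product of the round-$t$ $B$ checks that occur must commute with every $B$ check, because all other generators do.
The union of their rhombi then has no boundary, so either none or all of them occur.
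Using Eq.~\eqref{eq:majrel}, we may assume that none does.
No $A$ check contains a $\beta$ on an (odd, odd) site, whereas each translate of $U$ contains exactly one, at a different site for each translate.
Hence no translate of $U$ occurs.
Distinct $A$ checks contain distinct $\beta$ modes and are independent, so only $\prod W^A=I$ remains.
There are exactly two relations, and $k=2$.

The same reduction shows that $A^a\in\mathcal K_t$ only if $a$ is generated.
The two loops of layer $A$ are thus independent logical Paulis, and both qubits are partially dynamical.

\section{Spacetime fault distance}
\label{sec:dist}

\subsection{Detectors and observables}

We use the usual memory experiment.
It starts just after round $0$ in a code state with known eigenvalues of $\mathcal S_0$, and ends with round $\tau$.
The last four rounds and the intervals between them are fault free.
The first reading of each $W_h$ is compared with its initial value.

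Let $F_t$ be the product of the data faults before round $t$, and $F$ the product of all data faults.
Let $\mu_t(e)=1$ if the outcome of check $e$ in round $t$ is misreported.
Commuting the data faults to the end turns the experiment into a fault-free one followed by $F$, with the reported outcomes shifted by
\begin{equation}
\delta_t(e)=\langle F_t,e\rangle+\mu_t(e),\qquad \delta_0=0 .
\end{equation}
A fault set is \emph{undetected} if no detector flips.
Equivalently, the six shifts in every reading sum to zero.
In that case the final readings show that $F$ commutes with every $W_h$.

A logical operator transported by Eq.~\eqref{eq:transport} acquires the sign error
\begin{equation}
\ell(O)=\langle F,O_\tau\rangle+\sum_{t<\tau}\ \sum_{e\in G_t}\delta_t(e).
\label{eq:obs}
\end{equation}
An undetected fault set is \emph{harmless} if $\ell(O)=0$ for every logical operator.
Detector flips and $\ell$ are both linear in the faults.

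\subsection{Clusters that do not wind}

The next proof uses the method of pushing errors forward in time~\cite{BH}.

\begin{lemma}
\label{lem:plane}
In either realization, a finite undetected fault set on the plane projects to a harmless fault set on the torus.
\end{lemma}

\begin{proof}
Inserting a round-$t$ check $e$ as an error just after round $t$ changes no reading.
For a reading in rounds $t,t+1$ this is the star property, and for later readings it follows from $\langle e,W_h\rangle=0$.
On the torus, the insertion changes $\ell(O)$ by $\langle e,O_{t+1}\rangle=0$ if $t<\tau$, and by $\langle e,O_\tau\rangle=0$ if $t=\tau$.
We may therefore make such insertions freely.

Suppose $\delta_0=\dots=\delta_t=0$.
The readings in rounds $t,t+1$ show that $\delta_{t+1}$ has even weight in each star.
By the star property, finitely many insertions after round $t$ set $\delta_{t+1}=0$ without changing earlier shifts.
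By induction, all shifts can be removed.

The resulting $F$ has finite support and commutes with every $W_h$.
It also commutes with round $\tau$, because $\delta_\tau=\mu_\tau=0$.
Its flips in each layer form a finite cycle, which in the plane bounds a finite set of faces.
By the rhombus property, insertions after round $\tau$ make $F$ commute with every check.
Lemma~\ref{lem:cent} then places the projection of $F$ in $\mathcal S_\tau$ for qubits, and in $\mathcal K_\tau$ for Majorana modes.
Every term of Eq.~\eqref{eq:obs} vanishes.
\end{proof}

Given an undetected fault set on the torus, form the bipartite graph joining each fault to the detectors it flips.
The faults of a connected component form a \emph{cluster}, which is undetected by itself.
Locate each detector at its vertex $h$.
Since $\lambda\ge8$, each link of the graph has an unambiguous short displacement.
The displacements of closed walks in a cluster form a subgroup $\Lambda'\subset\Lambda$, and the cluster lifts one-to-one to an undetected fault set on $\mathbb Z^2/\Lambda'$.

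If $\Lambda'=0$, the cluster is harmless by Lemma~\ref{lem:plane}.
The bound $d_{\rm f}\ge\lambda/2$ therefore follows from the next lemma.

\subsection{Clusters that wind}

\begin{lemma}
\label{lem:wind}
In either realization, a cluster with $\Lambda'\ne0$ contains $w\ge\lambda/2$ faults.
\end{lemma}

\begin{proof}
We say that a fault \emph{touches} $h$ if it flips a detector of $W_h$.
This requires that it flip, or misreport, an edge at $h$.

\emph{Majorana modes.}
Shift all labels of layer $B$ by $(-1,-1)$, so that the two triangulations coincide.
Then $\alpha_{m,n}$ flips only checks with labels in $\{(m,n),(m-1,n),(m-1,n-1)\}$, and $\beta_{m,n}$ only checks with labels in $\{(m-1,n-1),(m-1,n-2),(m-2,n-2)\}$.
In each triple the labels are mutual neighbors, so the checks are edges of one face.
Every fault, including a wrong outcome, thus touches only vertices at mutual distance at most $2$.
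A cycle with nonzero displacement contains at least $\lambda/2$ faults.

\emph{Qubits: geometry.}
Consider one of the three coordinates $\xi=m$, $n$, or $m-n$.
Call the Pauli $Y$, $Z$, or $X$, respectively, \emph{parallel}, and the other two \emph{transverse}.
A triangle lies in \emph{strip} $\xi$ if its sites lie on the lines $\xi$ and $\xi+1$.
For all three coordinates, the vertices of layer $A$ lie in even strips and those of layer $B$ in odd strips.
Equation~\eqref{eq:qubit} gives the following rules for a data fault on line $\xi$.
\begin{itemize}
\item A transverse fault flips one triangle of each layer in each of the strips $\xi-1$ and $\xi$.
\item A parallel fault flips two $A$ triangles in one of these strips and two $B$ triangles in the other. The side on which the $A$ triangles lie does not depend on the site.
\end{itemize}
A data fault on line $\xi$ therefore touches only vertices in strips $\xi-2,\dots,\xi+1$.
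A wrong outcome touches only vertices whose strips differ by $0$ or $2$.

\emph{Qubits: $\Lambda'$ of rank one.}
Choose $\xi$ so that a generator of $\Lambda'$ changes it by $M\ge\lambda$.
On the cylinder $\mathbb Z^2/\Lambda'$, the coordinate $\xi$ is defined modulo $M$, and $4\mid M$.
Let $\nu_\xi$ be the parity of the number of transverse faults on line $\xi$, summed over time.
By the rules above, $F$ flips $\nu_\xi+\nu_{\xi+1}$ triangles of either layer in strip $\xi$, modulo two.

The stars of the vertices in strip $\xi$ cover the triangles of their layer in strips $\xi\pm1$ once, and its checks in strip $\xi$ twice.
Since $F$ commutes with every $W_h$,
\begin{equation}
\nu_{\xi-1}+\nu_\xi+\nu_{\xi+1}+\nu_{\xi+2}=0\qquad\text{for all }\xi .
\end{equation}
Thus $\nu$ has period four and even weight in each period.
If $\nu\ne0$, at least half of the lines carry a fault, and $w\ge M/2$.

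Suppose that $\nu=0$.
Call a line \emph{inner} if a parallel fault on it flips $A$ triangles in an even strip, and hence $B$ triangles in an odd strip.
Every second line is inner.
Group the two strips adjacent to each inner line into a \emph{band}.
The $M/2$ bands form a ring with $M/2$ gaps.
The cluster winds around this ring, so for each gap some fault touches vertices on both sides of it.

A parallel fault on an inner line flips only edges whose endpoints lie in its own band, so it crosses no gap.
A wrong outcome, or a data fault on a line that is not inner, crosses at most one gap.
The transverse faults on an inner line can cross only the two gaps bordering its band.
If there are any such faults, there are at least two, because $\nu=0$.
Hence there are at least as many faults as gaps, and $w\ge M/2$.

\emph{Qubits: $\Lambda'$ of rank two.}
Take a spanning tree of the cluster graph and add two links whose cycles have linearly independent displacements.
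Every cycle of this subgraph has displacement of length at least $\lambda$.
Passing through a fault changes each strip coordinate by at most $3$, and by at most $2$ if the two detectors belong to the same layer.

If the two cycles share at most one node, then $w\ge2\lambda/3-1\ge\lambda/2$.
Otherwise their union consists of three paths joining two branch nodes, and contains three cycles.
Add the length bounds for these three cycles.
A fault that is not a branch node lies on two cycles and contributes at most $6$.
A fault at a branch node contributes at most $3+3+2=8$, since two of its three detectors share a layer.
Hence $3\lambda\le6w+4$.
As $\lambda/2$ is an integer, $w\ge\lambda/2$.
\end{proof}

\subsection{Matching upper bound}

The lattice $\Lambda_d$ has index $3d^2$.
It equals $d\{(i,j):3\mid i+j\}$, so it contains $(d,-d)$ and has $\lambda=2d$.
Consider the closed string
\begin{equation}
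P=\prod_{i=0}^{d-1}X_{1+i,-i}.
\end{equation}
The operator $X_{m,n}$ flips the triangles labeled $(m,n)$ and $(m-1,n-1)$ in both layers.
Hence $P$ flips only checks of colors $\pm1$ and commutes with round $0$.

Both $X_{1,0}$ and $X_{2,-1}$ flip $W^A$ exactly at $(2,0)$ and $(0,-2)$.
The first flips $W^B$ at $(1,1)$ and $(-1,-1)$, and the second at the translates of these vertices by $(2,-2)$.
All flips of the $W_h$ therefore cancel along $P$, and $P$ commutes with $\mathcal S_0$.

The product of $Y_{m,n}$ over all sites with $d\mid m$ commutes with every triangle.
It meets $P$ at exactly one site, so the two anticommute.
Thus $P$, inserted after round $0$, is an undetected logical error of weight $d$.
This completes the proofs of Theorems~1 and 2.

\section{Threshold}
\label{sec:thr}

\begin{proof}[Proof of Theorem 3]
We use the cluster counting of Refs.~\cite{KP,Gottesman}.
Join two of the $O(N\tau)$ fault locations if faults at them can flip a common detector.
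Detectors have bounded extent in space and time, so this graph has degree at most a constant $z$.

The decoder chooses a smallest fault set with the observed detector flips.
Mark the locations of the actual faults and of the chosen ones, and split the marked set into connected components.
On each component, the product of the two fault sets is undetected.
At least half of the locations in a component are actually faulty.
Otherwise, replacing the chosen faults there by the actual ones would give a smaller explanation.

If decoding fails, some component is not harmless and so has size $w\ge\lambda/2$.
At most $(ez)^w$ connected sets of size $w$ contain a given location.
For each, the probability that at least half of its locations are faulty is at most $2^wp^{w/2}$.
Therefore
\begin{equation}
P_{\rm fail}\le O(N\tau)\sum_{w\ge\lambda/2}(2ez\sqrt p)^w ,
\end{equation}
which proves the theorem with $p_0=(2ez)^{-2}$.
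\end{proof}

Suppose that a failed measurement may also apply any Pauli string or Majorana monomial on its support.
Each failure is then equivalent to at most $c_0$ nearby faults, for a constant $c_0$.
The same proof applies with these failures included as locations and $\lambda/(2c_0)$ in place of $\lambda/2$.

\section{Open patch}
\label{sec:open}

\subsection{Virtual qubits}

This section uses a different subset of the triangles, all in layer $A$.
Assign to $A_{m,n}$ the residue $m+7n \bmod 57$.
Its six neighbors have residues differing from this by $\pm1,\pm7,\pm8$.
We keep residue $0$, called a $Z$ \emph{coupler}, residue $19$, called an $X$ \emph{coupler}, and the residues
\begin{equation}
(g_1,\dots,g_6)=(51,1,9,10,18,25),\quad(15,7,6,13,12,4),\quad(48,49,42,34,27,28).
\end{equation}
Multiplication by $7$, which is rotation by $120^\circ$, fixes $0$ and $19$ and permutes the three lists.
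It therefore suffices to tabulate the kept neighbors for the couplers and the first list:
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c|c|c}
residue & 0 & 19 & 51 & 1 & 9 & 10 & 18 & 25\\
\hline
kept neighbors & $1,7,49$ & $18,12,27$ & $1$ & $0,51,9$ & $1,10$ & $9,18$ & $10,25,19$ & $18$
\end{tabular}
\end{center}

The kept triangles other than couplers thus form disjoint paths $g_1,\dots,g_6$, which we call \emph{cells}.
Consecutive triangles of a cell anticommute.
In addition, $g_2$ anticommutes with one $Z$ coupler and $g_5$ with one $X$ coupler.
All other pairs commute.
The $Z$ coupler at the origin is joined by cells to the $X$ couplers at $(5,2)$, $(-2,3)$, and $(-3,-5)$.
Couplers and cells therefore form the nodes and links of a honeycomb network.
We use only the part of this network well inside the patch.

Each cell contains three virtual qubits, a data qubit $q$ and two ancillas $a,b$:
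\begin{equation}
(\bar Z_a,\bar X_a)=(g_1,g_2),\qquad
(\bar Z_q,\bar X_q)=(g_1g_3,\,g_4g_6),\qquad
(\bar Z_b,\bar X_b)=(g_5,g_6).
\end{equation}
Each pair anticommutes, and different pairs commute.
In these variables $g_3=\bar Z_a\bar Z_q$ and $g_4=\bar X_q\bar X_b$.
A $Z$ coupler $C$ with three adjacent cells can be written as
\begin{equation}
C=J\,\bar Z_a\bar Z_{a'}\bar Z_{a''},\qquad J=C\,g_1g_1'g_1'' .
\end{equation}
The operator $J$ commutes with every kept triangle.
Similarly, an $X$ coupler equals $\bar X_b\bar X_{b'}\bar X_{b''}$ times such an operator $J$.
Every measurement involves only the virtual qubits and these commuting operators, so we may treat each $J$ as an unknown classical sign.

\subsection{Simulation of circuits}

Measuring $g_1$ and $g_3$ measures $\bar Z_q$, and measuring $g_4$ and $g_6$ measures $\bar X_q$.
These measurements also serve as preparations.
For two cells sharing a $Z$ coupler $C$, consider four rounds:
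\begin{enumerate}
\item Measure $C,g_1,g_1',g_1''$, which determines $J$.
\item Measure $g_2,g_2'$, which prepares $a,a'$ in $\bar X$ eigenstates.
\item Measure $C,g_3,g_3',g_1''$, whose product is $J\bar Z_q\bar Z_{q'}$.
\item Measure $g_2,g_2'$ again.
\end{enumerate}
In the third round, $g_3$ and $g_3'$ coherently copy the $\bar Z$ values of $q,q'$ to $a,a'$, while $C$ and $g_1''$ measure only the parity of the copies.
The last round removes the copies.
The net effect on the data is a projective measurement of $\bar Z_q\bar Z_{q'}$, up to known Pauli operators that we track classically.
Reversing the cell, $g_i\leftrightarrow g_{7-i}$, gives a measurement of $\bar X_q\bar X_{q'}$ at an $X$ coupler.

These operations give teleportation and CNOT gates in the standard way~\cite{Horsman}.
To move a state from $q$ to a free cell $q'$ across a $Z$ coupler, measure $\bar X_{q'}$, $\bar Z_q\bar Z_{q'}$, and $\bar X_q$ in turn.
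Across an $X$ coupler, exchange $X$ and $Z$.
If a free cell $q'$ shares a $Z$ coupler with $q$ and an $X$ coupler with $q''$, then measuring $\bar X_{q'}$, $\bar Z_q\bar Z_{q'}$, $\bar X_{q'}\bar X_{q''}$, and $\bar Z_{q'}$ applies a CNOT from $q$ to $q''$.

Place the qubits of a square-lattice circuit on a periodic set of cells.
Choose a constant spacing large enough that the free cells remain connected around each occupied one.
A nearest-neighbor CNOT is performed by teleporting the control near the target, applying the gate, and teleporting it back.
Each such gadget has bounded size and duration, and overlapping gadgets are assigned to a constant number of time slots.
Every nearest-neighbor circuit of CNOT gates and $X$- and $Z$-basis preparations and measurements is thus simulated with constant overhead in space and time.
The schedule does not depend on the outcomes.

\subsection{Faults}

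\begin{proof}[Proof of Theorem 4]
By Eqs.~\eqref{eq:qubit} and \eqref{eq:maj}, a single-qubit Pauli or a single Majorana operator flips at most four triangles, all adjacent to its site.
It therefore acts as a Pauli error on a bounded number of nearby virtual qubits and changes a bounded number of nearby signs $J$.

Each gadget measures afresh the signs, ancillas, and free cells that it uses, so earlier errors on them have no effect.
A changed sign or wrong outcome during a gadget causes at most a Pauli error on its outputs and a wrong result of that gadget.
Hence there are constants $c_1,c_2$ such that each physical fault corrupts at most $c_1$ locations of the simulated circuit, and each simulated location depends on at most $c_2$ physical locations.

For $w$ specified simulated locations all to be faulty, at least $w/c_1$ faults must occur among at most $c_2w$ physical locations.
The simulated noise is therefore local stochastic Pauli noise with rate $p'\le2^{c_2}p^{1/c_1}$.

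We now use the standard result for the planar surface code of distance $D$~\cite{Dennis,Gottesman}.
It occupies $O(D^2)$ qubits and has a constant-period nearest-neighbor syndrome circuit of the kind simulated above.
With ideal first and last cycles, this circuit has fault distance $\Omega(D)$.
Under local stochastic Pauli noise with rate $p'$ below a constant $p_*$, it fails with probability $O(D^2\tau)(p'/p_*)^{\Omega(D)}$.

Choose $D$ to be a sufficiently large constant multiple of $d$, so that the physical fault distance is at least $d$.
Each surface code then fits in a square of side $O(d)$.
For a sufficiently small constant $c$, the patch holds $\lfloor cL/d\rfloor^2$ such squares.
A union bound over them gives the stated failure probability.
\end{proof}

\end{document}
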